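\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of strong convergence for the tamed Euler\\
simulation of McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of dos Reis, Engelhardt and Smith on the
strong error of the tamed Euler particle scheme for McKean--Vlasov SDEs with
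super-linear drift. The hypotheses, the moment condition on the initial value
and the rates are unchanged.

A tamed step has the size of a Brownian step. Hence one random variable per
step dominates the increment, the growth of the moments and the local error,
and the analysis of the scheme reduces to Taylor's formula. A single
application of It\^o's formula then compares the scheme with the
McKean--Vlasov equation itself. The same argument gives order $1/2$ for the
implicit scheme.

\medskip\noindent
\emph{Keywords:} McKean--Vlasov SDE, interacting particle system, taming,
propagation of chaos, strong convergence.
\end{abstract}

\section{Introduction}

This paper concerns the strong error made in simulating a McKean--Vlasov
stochastic differential equation (MV-SDE)
\[
\dd X_t=b(t,X_t,\mu_t)\,\dd t+\sigma(t,X_t,\mu_t)\,\dd W_t,
\qquad \mu_t=\text{law of }X_t .
\]
The diffusion coefficient is Lipschitz. The drift is one-sided Lipschitz in
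space, and its local Lipschitz constant may grow like $|x|^q$. Polynomial
drifts occur, for instance, in mean-field models of neurons \cite{BFFT}.

A simulation involves two approximations. The law $\mu_t$ is replaced by the
empirical measure of $N$ particles, which is justified by propagation of chaos
\cite{Sz}, and time is discretised with a step $h$. For super-linear drifts the
plain Euler scheme can diverge \cite{HJK11}, and an explicit remedy is to tame
the drift \cite{HJK12,Sa13}. Dos Reis, Engelhardt and Smith \cite{dRES}
combined taming with the particle method. Their main theorem bounds the
pathwise mean-square error by $C(\varepsilon_N+h)$, where $\varepsilon_N$ is
the rate \eqref{eq:eps} for empirical measures, provided that $X_0$ has a
moment of order $4(1+q)$.

The proof in \cite{dRES} has three parts. The first compares the MV-SDE with a
continuous-time particle system. The second consists of four lemmas that bound
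the moments of the running supremum of the scheme, by It\^o's formula and an
induction that doubles the exponent, as in \cite{Sa13}. The third compares the
scheme with the particle system. Later work has widened the class of equations.
Super-linear diffusion coefficients are treated in \cite{KNRS}, with the taming
of \cite{Sa16}, and in \cite{JSWZZ}, where the moment bounds for the scheme
require higher moments of $X_0$. Both papers pass through the continuous-time
particle system.

The nearest argument to ours is that of Zhang and Song \cite{ZS25}, who compare
a tamed scheme directly with the MV-SDE; see also \cite{ZS26} for a long-time
version. In \cite{ZS25} the tamed part of the drift does not depend on the law,
and the interaction is given by kernels, which permits a better rate in $N$.
Their proof relies on moment bounds for the running supremum of the scheme,
obtained from the It\^o and Burkholder--Davis--Gundy inequalities, and on a
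separate lemma for the increments.

\emph{Our contribution.} We prove the theorem of \cite{dRES} in full, in
Sections \ref{sec:chaos} and \ref{sec:explicit}. We first run the propagation
of chaos argument for particles that solve their equations only up to a
\emph{defect}. This replaces the first and third parts above by one estimate.
It shows that all we need to know about the scheme is the mean square of its
defect at each \emph{fixed} time.

We then bound the defect without stochastic calculus. A single random variable
$\Gamma$, attached to each step, controls everything. The increment is
$O(h^{1/2}\Gamma)$, the $m$th moment grows by $O(h\,\bE\Gamma^m)$, and the
defect is essentially $O(h^{1/2}\Gamma^{2(1+q)})$. This replaces the four
lemmas. We need no uniform bound for the running supremum of the scheme, no
induction on the exponent and no stopping times.

The underlying devices are not new. The coupling is that of \cite{Sz}.
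Measuring an It\^o process against an SDE by its defect is the perturbation
method of \cite{HJ20}, and is used for particles in \cite{ZS25,ZS26}. One-step
expansions are a classical route to moment bounds; see \cite{MT} and, for tamed
schemes, \cite{HJ15,SZ}. What we add is their combination through $\Gamma$,
which loses no integrability and so reaches the exponent $4(1+q)$ in a few
lines. Besides textbook facts, the main proof imports only the well-posedness
of the MV-SDE and the rate for i.i.d.\ empirical measures. Both are also
imported in \cite{dRES}, and neither concerns the scheme.

Section \ref{sec:prelim} fixes the setting, Section \ref{sec:main} states the
results and Section \ref{sec:proofs} proves them. For numerical experiments we
refer to \cite{dRES}.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,(\cF_t),\bP)$ under the
usual conditions. It carries independent $l$-dimensional $(\cF_t)$-Brownian
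motions $W^1,W^2,\dots$ and independent $\cF_0$-measurable copies
$X_0^1,X_0^2,\dots$ of an $\bR^d$-valued random variable $X_0$. We write
$|\cdot|$ for the Euclidean and Hilbert--Schmidt norms and $\|\cdot\|_p$ for
the norm of $L^p(\Omega)$. The space $\bS^p$ consists of the continuous adapted
processes $Z$ with $\bE\sup_{t\le T}|Z_t|^p<\infty$.

Let $\cP_2(\bR^d)$ be the set of probability measures with finite second
moment, and let $\cW$ be the quadratic Wasserstein distance on it. The
empirical measure of a family $Y=(Y^1,\dots,Y^N)$ of processes is
$\nu^Y_t:=\frac1N\sum_j\delta_{Y^j_t}$. Pairing points with the same index
gives $\cW(\nu^Y_t,\nu^Z_s)^2\le\frac1N\sum_j|Y^j_t-Z^j_s|^2$. By Jensen's
inequality,
\begin{equation}\label{eq:pair}
\big\|\cW(\nu^Y_t,\nu^Z_s)\big\|_p\le\max_{j\le N}\|Y^j_t-Z^j_s\|_p,
\qquad p\ge2 .
\end{equation}
The letter $C$ denotes positive constants that depend only on $T$, $b$,
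$\sigma$, the moment exponent $m$ and the law of $X_0$. They never depend on
the number of particles or on the time step.

\subsection{McKean--Vlasov stochastic differential equations}

The coefficients $b$ and $\sigma$ are defined on
$[0,T]\times\bR^d\times\cP_2(\bR^d)$ and take values in $\bR^d$ and
$\bR^{d\times l}$. The following standing assumption collects the conditions of
\cite[Section 2.1]{dRES}.

\begin{assumption}\label{ass}
There are $L>0$ and an integer $q>1$ such that, for all values of the
arguments,
\begin{align}
\langle x-x',b(t,x,\mu)-b(t,x',\mu)\rangle&\le L|x-x'|^2,\label{eq:mono}\\
|b(t,x,\mu)-b(t',x',\mu')|&\le
L\big(|t-t'|^{1/2}+(1+|x|^q+|x'|^q)|x-x'|+\cW(\mu,\mu')\big),\label{eq:b}\\
|\sigma(t,x,\mu)-\sigma(t',x',\mu')|&\le
L\big(|t-t'|^{1/2}+|x-x'|+\cW(\mu,\mu')\big).\label{eq:sigma}
\end{align}
\end{assumption}

Put $\Lambda(x,\mu):=1+|x|+\cW(\mu,\delta_0)$. Taking $x'=0$ in \eqref{eq:mono}
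and $(t',x',\mu')=(0,0,\delta_0)$ in \eqref{eq:b} and \eqref{eq:sigma}, we
obtain at every point $(t,x,\mu)$
\begin{equation}\label{eq:growth}
\langle x,b\rangle\le C\Lambda^2,\qquad
|b|\le C\Lambda^{1+q},\qquad |\sigma|\le C\Lambda .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.3]{dRST}}]\label{thm:exist}
Under Assumption \ref{ass}, if $X_0\in L^m$ with $m\ge2$, then the MV-SDE has a
unique strong solution, and this solution belongs to $\bS^m$.
\end{theorem}

\textbf{Independent particles.} Let $X^i$ be the solution of
\begin{equation}\label{eq:X}
\dd X^i_t=b(t,X^i_t,\mu_t)\,\dd t+\sigma(t,X^i_t,\mu_t)\,\dd W^i_t
\end{equation}
started from $X^i_0$. These processes are i.i.d., and $X^i_t$ has law $\mu_t$.
Set
\begin{equation}\label{eq:eps}
\varepsilon_N:=
\begin{cases}
N^{-1/2}&\text{if }d<4,\\
N^{-1/2}\log(1+N)&\text{if }d=4,\\
N^{-2/d}&\text{if }d>4.
\end{cases}
\end{equation}
(In \cite{dRES} the middle case has $\log N$, which is equivalent for
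$N\ge2$.)

\begin{theorem}[{\cite[Theorem 1]{FG}}]\label{thm:FG}
Let $m>4$, and let $\xi^1,\dots,\xi^N$ be i.i.d.\ in $\bR^d$ with law $\mu$.
Then
\[
\bE\,\cW\Big(\mu,\frac1N\sum_j\delta_{\xi^j}\Big)^2
\le c\,\|\xi^1\|_m^2\,\varepsilon_N ,
\]
where $c$ depends only on $d$ and $m$.
\end{theorem}

\textbf{The tamed drift.} Let $M\ge1$, $h:=T/M$, $t_k:=kh$ and
$\Delta W^i_k:=W^i_{t_{k+1}}-W^i_{t_k}$. Define
\[
b_M:=\frac{b}{1+M^{-1/2}|b|}.
\]
This is $b$ times a number in $(0,1]$. Moreover $|b_M|\le M^{1/2}$ and
$|b-b_M|\le M^{-1/2}|b|^2$. So \eqref{eq:growth} gives
\begin{equation}\label{eq:tame}
\langle x,b_M\rangle\le C\Lambda^2,\qquad
h|b_M|\le Ch^{1/2},\qquad
|b-b_M|\le Ch^{1/2}\Lambda^{2(1+q)} .
\end{equation}

\section{Main Results}\label{sec:main}

By an \emph{approximate particle system} we mean any family
$Y^1,\dots,Y^N\in\bS^2$ of It\^o processes of the form
\[
Y^i_t=X^i_0+\int_0^t\beta^i_s\,\dd s+\int_0^t\gamma^i_s\,\dd W^i_s .
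\]
Its \emph{defect} is
\[
R^i_t:=\big|\beta^i_t-b(t,Y^i_t,\nu^Y_t)\big|
+\big|\gamma^i_t-\sigma(t,Y^i_t,\nu^Y_t)\big| .
\]

\begin{proposition}[Propagation of chaos with a defect]\label{prop:chaos}
Let Assumption \ref{ass} hold and let $X_0\in L^m$ with $m>4$. Then every
approximate particle system satisfies
\[
\max_{i\le N}\bE\Big[\sup_{t\le T}|X^i_t-Y^i_t|^2\Big]
\le C\Big(\varepsilon_N+\int_0^T\max_{i\le N}\|R^i_t\|_2^2\,\dd t\Big).
\]
\end{proposition}

The case $R=0$ is the propagation of chaos estimate of \cite{dRES}.

\subsection*{Explicit scheme}

The continuous-time tamed Euler scheme of \cite{dRES}, denoted there by
$X^{i,N,M}$ with $\alpha=1/2$, is given by $Y^i_0=X^i_0$ and, for
$t\in[t_k,t_{k+1}]$,
\begin{equation}\label{eq:scheme}
Y^i_t=Y^i_{t_k}+b_M\big(t_k,Y^i_{t_k},\nu^Y_{t_k}\big)(t-t_k)
+\sigma\big(t_k,Y^i_{t_k},\nu^Y_{t_k}\big)\big(W^i_t-W^i_{t_k}\big).
\end{equation}

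\begin{proposition}[Defect of the explicit scheme]\label{prop:defect}
Let Assumption \ref{ass} hold and let $X_0\in L^{4(1+q)}$. Then
\eqref{eq:scheme} is an approximate particle system, and
$\|R^i_t\|_2^2\le Ch$ for all $i\le N$ and $t<T$.
\end{proposition}

We can now state the main theorem of \cite{dRES}.

\begin{theorem}[Strong convergence of the explicit scheme]\label{thm:main}
Let Assumption \ref{ass} hold and let $X_0\in L^m$ with $m\ge4(1+q)$. Let $X^i$
solve \eqref{eq:X} and let $Y^i$ be given by \eqref{eq:scheme}. Then, for all
$N,M\ge1$,
\[
\max_{i\le N}\bE\Big[\sup_{t\le T}|X^i_t-Y^i_t|^2\Big]\le C(\varepsilon_N+h).
\]
\end{theorem}

\begin{proof}
Insert the bound of Proposition \ref{prop:defect} into Proposition
\ref{prop:chaos}.
\end{proof}

\begin{remark}[Other tamings]
We use nothing about $b_M$ beyond \eqref{eq:tame}. If $M^{-1/2}$ is replaced by
$M^{-\alpha}$ with $\alpha\in(0,1/2)$, then the last bound in \eqref{eq:tame}
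holds with $h^\alpha$, and the proof gives $C(\varepsilon_N+h^{2\alpha})$. For
$\alpha=1$, the choice of \cite{HJK12}, the middle bound fails and our argument
does not apply.
\end{remark}

\subsection*{The implicit scheme}

The other scheme studied in \cite{dRES} starts from $\tilde Y^i_0=X^i_0$ and
solves
\begin{equation}\label{eq:implicit}
\tilde Y^i_{k+1}=\tilde Y^i_k+h\,b\big(t_k,\tilde Y^i_{k+1},\tilde\nu_k\big)
+\sigma\big(t_k,\tilde Y^i_k,\tilde\nu_k\big)\Delta W^i_k,
\qquad \tilde\nu_k:=\frac1N\sum_j\delta_{\tilde Y^j_k}.
\end{equation}
For $hL<1$ the map $x\mapsto x-hb(t,x,\mu)$ is continuous and strongly
monotone, hence bijective \cite[Theorem 26.A]{Ze}. By \eqref{eq:mono} and
\eqref{eq:b} its inverse is Lipschitz, jointly in the point and in $\mu$. So
the scheme is well defined and adapted.

Convergence of \eqref{eq:implicit} is proved in \cite{dRES} without a rate and
under additional hypotheses on the dependence on the measure. Order $1/2$ for
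the backward Euler scheme has since been obtained in a long-time setting in
\cite{LHG}. The next result is not needed for Theorem \ref{thm:main}. We
include it because it follows from the same two ideas.

\begin{theorem}[Strong convergence of the implicit scheme]\label{thm:implicit}
Under the hypotheses of Theorem \ref{thm:main} there is $h_0>0$, independent of
$N$, such that for $h\le h_0$
\[
\max_{i\le N}\bE\Big[\max_{k\le M}|X^i_{t_k}-\tilde Y^i_k|^2\Big]
\le C(\varepsilon_N+h).
\]
\end{theorem}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Propagation of chaos}\label{sec:chaos}

\begin{proof}[Proof of Proposition \ref{prop:chaos}]
We may assume that the right-hand side is finite. Fix $i$, write
$e^i:=X^i-Y^i$ and $\dd e^i_t=u_t\,\dd t+v_t\,\dd W^i_t$, and set
\[
G_t:=|e^i_t|+\cW(\mu_t,\nu^Y_t)+R^i_t .
\]
Split the drift as
\[
u_t=\big[b(t,X^i_t,\mu_t)-b(t,Y^i_t,\mu_t)\big]
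+\big[b(t,Y^i_t,\mu_t)-b(t,Y^i_t,\nu^Y_t)\big]
+\big[b(t,Y^i_t,\nu^Y_t)-\beta^i_t\big].
\]
We apply \eqref{eq:mono} to the first bracket and \eqref{eq:b} to the second,
and the third has norm at most $R^i_t$. This gives
$\langle e^i_t,u_t\rangle\le CG_t^2$. Also $|v_t|\le CG_t$, by
\eqref{eq:sigma}. Hence It\^o's formula yields
\[
|e^i_t|^2\le C\int_0^tG_s^2\,\dd s
+2\int_0^t\langle e^i_s,v_s\,\dd W^i_s\rangle .
\]
Let $S_t:=\sup_{s\le t}|e^i_s|$, which is in $L^2$ because
$X^i,Y^i\in\bS^2$. By the Burkholder--Davis--Gundy and Young inequalities,
\[
\bE S_t^2\le C\,\bE\int_0^tG_s^2\,\dd s
+C\,\bE\Big[S_t\Big(\int_0^tG_s^2\,\dd s\Big)^{1/2}\Big]
\le\frac12\bE S_t^2+C\int_0^t\|G_s\|_2^2\,\dd s .
\]
The triangle inequality through $\nu^X_s$, Theorems \ref{thm:exist} and
\ref{thm:FG}, and \eqref{eq:pair} give
\[
\big\|\cW(\mu_s,\nu^Y_s)\big\|_2\le C\varepsilon_N^{1/2}+\max_j\|e^j_s\|_2 .
\]
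Therefore the bounded function $f(t):=\max_i\bE\sup_{s\le t}|e^i_s|^2$
satisfies
\[
f(t)\le C\int_0^t\Big(f(s)+\varepsilon_N+\max_j\|R^j_s\|_2^2\Big)\dd s,
\]
and Gr\"onwall's lemma finishes the proof.
\end{proof}

\subsection{Proof of explicit convergence}\label{sec:explicit}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
Let $m:=4(1+q)$ and $A_k:=1+\max_j\bE|Y^j_{t_k}|^m$. For $k<M$ define
\begin{equation}\label{eq:Gamma}
\Gamma^i_k:=\Lambda\big(Y^i_{t_k},\nu^Y_{t_k}\big)
\Big(1+h^{-1/2}\max_{t\in[t_k,t_{k+1}]}|W^i_t-W^i_{t_k}|\Big)\ \ge1 .
\end{equation}
The second factor is independent of the first. It has all moments, and by
Brownian scaling its law does not depend on $h$. So \eqref{eq:pair} with $Z=0$
gives
\begin{equation}\label{eq:GammaMoment}
\bE(\Gamma^i_k)^m\le CA_k .
\end{equation}
Fix $i$ and $k$, write $\Gamma=\Gamma^i_k$, and let $b$, $b_M$, $\sigma$
without arguments be evaluated at $(t_k,Y^i_{t_k},\nu^Y_{t_k})$. Since
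$h|b_M|\le Ch^{1/2}$ and $|\sigma|\le C\Lambda$, we have for
$t\in[t_k,t_{k+1}]$
\begin{equation}\label{eq:step}
|Y^i_t-Y^i_{t_k}|\le Ch^{1/2}\Gamma,
\qquad\text{and hence}\qquad |Y^i_t|\le C\Gamma .
\end{equation}

\emph{Moments.} The Hessian of $|x|^m$ has operator norm at most
$m^2|x|^{m-2}$. By Taylor's formula,
\[
|x+z|^m\le|x|^m+m|x|^{m-2}\langle x,z\rangle+m^2(|x|+|z|)^{m-2}|z|^2 .
\]
Take $x=Y^i_{t_k}$ and $z=hb_M+\sigma\Delta W^i_k$. Using
$\langle x,b_M\rangle\le C\Gamma^2$ and \eqref{eq:step}, we get
\begin{equation}\label{eq:taylor}
|Y^i_{t_{k+1}}|^m\le|x|^m
+m|x|^{m-2}\langle x,\sigma\Delta W^i_k\rangle+Ch\Gamma^m .
\end{equation}
If $A_k<\infty$, the middle term is integrable with mean zero, and
\eqref{eq:GammaMoment} gives $A_{k+1}\le(1+Ch)A_k$. Thus
$A_k\le e^{CT}A_0$ for all $k$, and so
\begin{equation}\label{eq:bounded}
\max_{j,k}\bE(\Gamma^j_k)^m\le C .
\end{equation}
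In particular $Y^i\in\bS^2$, by \eqref{eq:step}.

\emph{Defect.} Let $t\in[t_k,t_{k+1})$, so that $\beta^i_t=b_M$ and
$\gamma^i_t=\sigma$. By \eqref{eq:b} and \eqref{eq:sigma}, and then by
\eqref{eq:tame} and \eqref{eq:step},
\begin{align*}
R^i_t&\le|b-b_M|+C\Big(h^{1/2}+\Gamma^q|Y^i_t-Y^i_{t_k}|
+\cW(\nu^Y_t,\nu^Y_{t_k})\Big)\\
&\le Ch^{1/2}\Gamma^{2(1+q)}+C\,\cW(\nu^Y_t,\nu^Y_{t_k}).
\end{align*}
Now $\|\Gamma^{2(1+q)}\|_2^2=\bE\Gamma^m$. By \eqref{eq:pair} and
\eqref{eq:step}, the last term has $L^2$ norm at most
$Ch^{1/2}\max_j\|\Gamma^j_k\|_2$. Hence \eqref{eq:bounded} gives
$\|R^i_t\|_2^2\le Ch$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of implicit convergence}

\begin{proof}[Proof of Theorem \ref{thm:implicit}]
Let $m=4(1+q)$, and define $A_k$ and $\Gamma^i_k$ as in Section
\ref{sec:explicit} with $(\tilde Y^i_k,\tilde\nu_k)$ in place of
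$(Y^i_{t_k},\nu^Y_{t_k})$. Then \eqref{eq:GammaMoment} still holds. All bounds
below are uniform in the particle index, which we omit. Put
\[
\sigma_k:=\sigma(t_k,\tilde Y_k,\tilde\nu_k),\qquad
a_0:=0,\qquad a_{k+1}:=b(t_k,\tilde Y_{k+1},\tilde\nu_k),\qquad
U_{k+1}:=\tilde Y_k+\sigma_k\Delta W_k ,
\]
so that $\tilde Y_{k+1}=U_{k+1}+ha_{k+1}$.

\emph{Moments.} The derivation of \eqref{eq:taylor}, with no drift, gives
$\bE|U_{k+1}|^m\le\bE|\tilde Y_k|^m+ChA_k$. By the convexity of $|\cdot|^m$ and
\eqref{eq:growth},
\[
|U_{k+1}|^m\ge|\tilde Y_{k+1}|^m
-mh|\tilde Y_{k+1}|^{m-2}\langle\tilde Y_{k+1},a_{k+1}\rangle
\ge(1-Ch)|\tilde Y_{k+1}|^m-Ch\Gamma_k^m .
\]
So $A_{k+1}\le(1+Ch)A_k$ whenever $h$ is below some $h_0<1/L$ that does not
depend on $N$. It follows that $\tilde Y_k$, $\Gamma_k$, $U_{k+1}$ and
$ha_{k+1}=\tilde Y_{k+1}-U_{k+1}$ are bounded in $L^m$. By \eqref{eq:growth},
$a_k$ is bounded in $L^4$.

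\emph{Defect.} We use the forward--backward interpolation of \cite{MS,dRES},
with the drift omitted on the first step. Let $Z_0=\tilde Y_0$ and
$\dd Z_t=a_k\,\dd t+\sigma_k\,\dd W_t$ on $[t_k,t_{k+1})$. This is an
approximate particle system. By induction $Z_{t_k}=\tilde Y_k-ha_k$ for
$k\le M$, and hence
\[
Z_t=\tilde Y_k-(t_{k+1}-t)a_k+\sigma_k(W_t-W_{t_k}),
\qquad t\in[t_k,t_{k+1}].
\]
For such $t$, the moment bounds give
\[
\|Z_t\|_m\le C,\qquad
\|Z_t-\tilde Y_k\|_4+\|\tilde Y_{k+1}-\tilde Y_k\|_4\le Ch^{1/2}.
\]
If $k\ge1$ and $t\in[t_k,t_{k+1})$, then by \eqref{eq:b} and \eqref{eq:sigma}
the defect of $Z$ satisfies
\[
R_t\le C\Big(h^{1/2}+(1+|Z_t|^q+|\tilde Y_k|^q)|Z_t-\tilde Y_k|
+\cW(\nu^Z_t,\tilde\nu_k)+\cW(\tilde\nu_k,\tilde\nu_{k-1})\Big).
\]
Since $4q\le m$, the Cauchy--Schwarz inequality and \eqref{eq:pair} give
$\|R_t\|_2^2\le Ch$. On the first interval, which has length $h$, we have
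$\|R_t\|_2\le C$ by \eqref{eq:growth}. Proposition \ref{prop:chaos} therefore
yields $\bE\sup_{t\le T}|X_t-Z_t|^2\le C(\varepsilon_N+h)$. Finally,
\[
\bE\max_{k\le M}|\tilde Y_k-Z_{t_k}|^2
\le h^2\sum_{k=1}^M\bE|a_k|^2\le Ch ,
\]
and the theorem follows from the triangle inequality.
\end{proof}

\end{document}
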